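\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\ber}{\mathrm{Ber}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\PU}{P_{\mathcal U}}
\newcommand{\PT}{\mathcal{P}_T}
\newcommand{\PTp}{\mathcal{P}_{T^\perp}}
\newcommand{\PO}{\mathcal{P}_\Omega}
\newcommand{\POp}{\mathcal{P}_{\Omega^\perp}}
\newcommand{\be}{\bar{e}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{remark}{Remark}

\title{Principal Component Pursuit with Unknown Transformations}
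\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider images that form a low-rank matrix only after each has been moved by its own unknown transformation, and in which a constant fraction of the pixels is corrupted. Existing convex approaches linearize the transformations, and their guarantees concern one linearized step. We give a single convex program for the nonlinear problem itself. It needs no initial alignment. Under incoherence conditions on a polynomial lift of the data, it recovers the uncorrupted images exactly, for random error locations and adversarial error values. We verify the conditions for random subspaces moved by compact groups. For arbitrary subpixel translations of images with $m$ pixels, we recover the images, the shifts and the low-rank component at any rank up to $m^{1-\epsilon}$, with a program of polynomial size. When the transformations are random, the program does not even have to know the group.
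\end{abstract}

\section{Introduction}

Many data matrices have low rank except for a minority of entries that are grossly wrong. Principal Component Pursuit (PCP) separates the two parts of such a matrix $D=L_0+S_0\in\R^{m\times n}$ by minimizing $\|L\|_*+\lambda\|S\|_1$ subject to $D=L+S$. It is exact when $L_0$ is incoherent and the errors occupy a small constant fraction of the entries, chosen at random \cite{CLMW}. Deterministic supports are treated in \cite{CSPW}.

Images usually have low rank only after they have been aligned. The methods RASL \cite{RASL} and TILT \cite{TILT} therefore use the model $D\circ\tau=L_0+S_0$ with an unknown transformation $\tau$. They linearize in $\tau$, solve a convex program, and repeat. Ganesh, Min, Wright and Ma \cite{GMWM} observed that one such step is PCP with some linear measurements removed. They proved that recovery survives the removal of $O(n)$ random measurements, or of a fixed number of deterministic ones. The highly compressive regime is studied in \cite{WGMM}. These results take the linearization to be exact and the removed directions to be independent of the errors. They leave open the question that motivated them: can the nonlinear problem be solved efficiently, with a constant fraction of errors?

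We answer this question for batch alignment. We observe
\begin{equation}
D=X_0+S_0,\qquad X_0=[x_1,\dots,x_n],\qquad x_j=g_j\ell_j,
\label{eq:model}
\end{equation}
where $L_0=[\ell_1,\dots,\ell_n]$ has rank $r$, the $g_j$ are unknown transformations, and $S_0$ is sparse in the observed pixels. The $g_j$ need not be close to each other, and $X_0$ may have full rank even when $r=1$. The closest global result we know is due to Landa and Shkolnisky \cite{LS}. They treat integer cyclic shifts with Gaussian noise and no gross errors, and estimate the covariance of the $\ell_j$ consistently, as $n\to\infty$, for $r<\sqrt m$.

Our starting point is that transformations which destroy the low rank of $X_0$ need not destroy that of its lift $[x_1^{\otimes t},\dots,x_n^{\otimes t}]$. For arbitrary real translations the lift has $m^t$ rows but rank only $O(mr^t)$. Such lifts are well known from subspace clustering \cite{GPCA} and from matrix completion on algebraic varieties \cite{OWNB,OPBWN}. Fan and Chow \cite{FC} proposed removing sparse errors by minimizing the nuclear norm of a lift plus an $\ell_1$ term. The theory in \cite{OWNB,OPBWN,FC} concerns identifiability and degrees of freedom, and does not show that an efficient method succeeds. There are two obstacles. The nuclear norm of the lift is not convex in the data. If the lifted entries are instead treated as free variables, one bad pixel corrupts whole slices of a tensor, and the usual random sampling arguments no longer apply \cite{OPBWN}.

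We keep both the images and their lift as variables and tie them together with a norm penalty. We then add a function whose curvature makes the sum convex and whose slope is too small to overcome the $\ell_1$ term. Convexifying by added curvature is classical \cite{MF}, as is the fact that sharp minima survive small perturbations \cite{FT}; see \cite{ZCCZ} for PCP. What we show is that a penalty weak enough to be convexified is still strong enough to correct a constant fraction of errors.

\subsection{Notation}

Fix an integer $t\ge2$, and put $s=t-1$ and $\Lambda=\log(mn)$. We write $\|\cdot\|_p$ for entrywise $\ell_p$ norms, and $\|\cdot\|$, $\|\cdot\|_F$, $\|\cdot\|_*$ for the spectral, Frobenius and nuclear norms. The standard bases of $\R^m$ and $\R^n$ are $\{\be_i\}$ and $\{e_j\}$, and $B_j$ is the $j$th column of $B$. The operator $\PO$ keeps the entries in $\Omega$, and $\POp$ keeps the others. The letter $C$ denotes constants that depend only on $t$ and on the parameters $\beta$ and $d$ below. ``With high probability'' means with probability at least $1-C(mn)^{-3}$.

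Let $G$ be a compact group of $m\times m$ orthogonal matrices, with Haar probability measure $dg$. The trivial group is allowed. For matrices $M$ and $B$ whose rows are indexed by tensors of order $k$, with $M$ square, set
$$
\Av(M)=\int g^{\otimes k}M(g^{\otimes k})^*dg,\qquad
\|B\|_{G,*}=\tr\big[\Av(BB^*)^{1/2}\big],\qquad \|B\|_G=\|\Av(BB^*)\|^{1/2}.
$$
For the trivial group these are the nuclear and spectral norms of $B$. A matrix \emph{commutes with $G$} if it commutes with every $g^{\otimes k}$. Let $\omega\in[1,m]$ be the least number, not less than $1$, such that
\begin{equation}
\Big\|\int f(g)\,g\,dg\Big\|_F^2\le\omega\int f^2dg\qquad\text{for all real }f\in L^2(G).
\label{eq:omega}
\end{equation}

\subsection{The Convex Program}

Let $\phi(z)=m^{-s/2}z^{\otimes t}$. For a parameter $b\ge1$, define
\begin{gather*}
\cK=\{z\in\R^m:\|z\|_6\le m^{1/6},\ \|z\|_\infty\le b\},\qquad
\Gamma(z)=\frac14\sum_{i=1}^m\sqrt{1+z(i)^2},\\
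\tn{\Delta}=\frac1{24t^2}\Big(m^{1/2-t/4}\|\Delta\|_{4/3}+b^{-3}\sqrt m\,\|\Delta\|_2\Big),\qquad \Delta\in(\R^m)^{\otimes t}.
\end{gather*}
We minimize, over $Z=[z_1,\dots,z_n]\in\cK^n$ and $B\in\R^{m^t\times n}$,
\begin{equation}
\lambda\|B\|_{G,*}+\|D-Z\|_1+\sum_{j=1}^n\Big(\tn{\phi(z_j)-B_j}+\Gamma(z_j)\Big).
\label{eq:prog}
\end{equation}
Although $\phi$ is nonlinear, this program is convex (Lemma \ref{lem:convex}). It has $n(m+m^t)$ variables. If $G$ is trivial, finite of polynomial size, or the translation group defined below, then values and subgradients can be computed in polynomial time. The ellipsoid method then reaches accuracy $\delta$ in time polynomial in $m^t$, $n$ and $\log(1/\delta)$.

\subsection{Main Assumptions}

The errors are supported in a set $\Omega$ that contains each entry independently with probability $\rho$, independently of $X_0$. We write $\Omega\sim\ber(\rho)$. The error values are arbitrary and may depend on $\Omega$ and $X_0$.

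The pixels of each image should be of order one: for some constant $\beta\ge1$,
\begin{equation}
x_j\in\cK,\qquad \|x_j\|_2\ge\sqrt m/\beta\qquad(j\in[n]).
\label{eq:flat}
\end{equation}
Put $u_j=x_j/\|x_j\|_2$, $A=[\phi(x_1),\dots,\phi(x_n)]$ and $\Sigma=\Av(AA^*)$. The range $\cU$ of $\Sigma$ is the span of the symmetric tensors $(gx_j)^{\otimes t}$, and $\PU$ is the orthogonal projection onto it. Let $E=(\Sigma^\dagger)^{1/2}A$. For the trivial group, $E$ is the product of the singular vector matrices of $A$. Let $\phi'$ be the Jacobian of $\phi$. We assume the following for a small $\eta>0$ and all $i,j$.
\begin{itemize}
\item[(A1)] $\|\PU(\be_i\otimes u_j^{\otimes s})\|_2\le\eta$.
\item[(A2)] $\|KA_j\|_2\le\eta\|KA\|_F$ for every matrix $K$ that commutes with $G$.
\item[(A3)] $\lambda\|E_j\|_2\le\eta\sqrt m$ and $\lambda\|\phi'(x_j)^*E_j\|_\infty\le\eta$.
\item[(A4)] There are tensors $y_j$ with $\|y_j-u_j^{\otimes s}\|_2\le\eta$ and $\omega+\|[y_1,\dots,y_n]\|_G^2\le\eta^2\lambda^2$.
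\end{itemize}
Conditions (A1)--(A3) are the lifted forms of the column, row and joint incoherence conditions of \cite{CLMW}. Condition (A4) only says how large $\lambda$ must be, since $y_j=u_j^{\otimes s}$ is always a permitted choice.

\subsection{Main Results}

\begin{thm}[\bf Deterministic Images]\label{thm:det}
Fix $t\ge2$ and $\beta\ge1$. There are constants $\rho_0,c_0>0$, depending only on $t$ and $\beta$, with the following property. Suppose that $X_0$ satisfies \eqref{eq:flat} and (A1)--(A4) with $\eta\le c_0b^{-3}\Lambda^{-1/2}$, and that $\Omega\sim\ber(\rho)$ with $\rho\le\rho_0$. Then with high probability, for all $D$ simultaneously, every minimizer $(\hat Z,\hat B)$ of \eqref{eq:prog} obeys
$$
\|\hat Z-X_0\|_1\le8\,\|\POp(D-X_0)\|_1 .
$$
In particular, $\hat Z=X_0$ whenever $D-X_0$ is supported in $\Omega$.
\end{thm}

The theorem does not refer to the model \eqref{eq:model}. With trivial $G$ it applies to any data with an incoherent lift, whatever nonlinear structure makes the rank of the lift small.

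Next we verify the assumptions when the aligned images lie in a random subspace. Let $G_0$ be a compact group of orthogonal matrices. Let $U\in\R^{m\times r}$ be a uniformly random matrix with orthonormal columns, and let $v_1,\dots,v_n$ be uniform on the unit sphere of $\R^r$, all independent. Set
\begin{equation}
x_j=g_j\ell_j,\qquad \ell_j=\tfrac12\sqrt m\,Uv_j,\qquad g_j\in G_0 .
\label{eq:random}
\end{equation}
We treat two cases.
\begin{itemize}
\item {\bf Known group.} The $g_j$ are arbitrary fixed elements of $G_0$, and the program uses $G=G_0$.
\item {\bf Unknown group.} The $g_j$ are independent and Haar distributed, and the program uses $G=\{I\}$, so that $\omega=m$.
\end{itemize}
Split $\R^m$ into orthogonal $G_0$-invariant subspaces, with projections $P_k$, and define
$$
\gamma=\max_{i,k}\|P_k\be_i\|_2^2,\qquad N=\dim\mathrm{span}\{g^{\otimes t}:g\in G_0\},\qquad
\Theta=\int_{G_0}\Big|\frac{\tr\, g}m\Big|^sdg+\Big(\frac rm\Big)^{s/2}.
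$$

\begin{thm}[\bf Random Subspace]\label{thm:random}
There are constants $C_1,C_2$, depending only on $t$, such that the following holds in both cases. If
\begin{equation}
r\le m\Lambda^{-C_1},\qquad rN\Theta\gamma\le\Lambda^{-C_1},\qquad n\ge(1+\omega N\gamma)\,r^t\Lambda^{C_1},
\label{eq:cond}
\end{equation}
then with high probability $X_0$ satisfies the assumptions of Theorem \ref{thm:det} with $\beta=2$, $b=\Lambda$ and $\lambda^2=\Lambda^{C_2}(\omega+nr^{-s}\Theta)$.
\end{thm}

Our main example is translation on a periodic grid with $m=q^d$ pixels, where $q$ is odd and $d$ is fixed. Let $\hat x(\xi)$, for $\xi\in\mathbb Z^d$ with $\|\xi\|_\infty<q/2$, be the unitary discrete Fourier transform of $x$. For $\tau\in(\R/2\pi\mathbb Z)^d$, the translation $g_\tau$ multiplies $\hat x(\xi)$ by $e^{\mathrm i\langle\xi,\tau\rangle}$. For this group, $\|B\|_{G,*}$ is a sum of ordinary nuclear norms: pass to the Fourier basis, and group the rows $(\xi_1,\dots,\xi_t)$ of $B$ by the value of $\xi_1+\dots+\xi_t$.

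\begin{thm}[\bf Arbitrary Translations]\label{thm:shift}
Consider \eqref{eq:random} with $g_j=g_{\tau_j}$ for arbitrary fixed shifts $\tau_j$, and let $G$ be the translation group. Put $\alpha=\max\{\frac12,\frac{t-1}{t+1}\}$. Suppose that
$$
r\le m^{\alpha}\Lambda^{-C},\qquad n\ge r^t\Lambda^{C},\qquad\rho\le\rho_0 .
$$
Then, for $b=\Lambda$ and a suitable $\lambda$ depending only on $m,n,r,t,d$, the following holds with high probability. For every $S_0$ supported in $\Omega$, every minimizer of \eqref{eq:prog} has $\hat Z=X_0$. Moreover, the relative shifts $\tau_j-\tau_1$, and hence $g_{\tau_1}L_0$, are obtained from $\hat Z$ by solving $d$ linear systems. If the $\tau_j$ are independent and uniform and $n\ge mr^t\Lambda^C$, the same holds with $G=\{I\}$.
\end{thm}

A common shift of all the images cannot be identified, so this is complete recovery. With $t=2$ the condition is $r^2\le\min(m,n)\Lambda^{-C}$. With $t$ of order $1/\epsilon$, the rank may be as large as $m^{1-\epsilon}$.

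\begin{remark}
Theorem \ref{thm:random} also covers noncommutative groups. Let $SO(3)$ act on the spherical harmonics of degree less than $q$, so that $m=q^2$, in any orthonormal coordinates with $\gamma=O(m^{-1/2})$. Then $N=O(m^{3/2})$ and $\int(\tr\,g)^2dg=q$. Hence $t=7$ allows $r\le\sqrt m\,\Lambda^{-C}$ with polynomially many images.
\end{remark}

\begin{remark}
The results have limits. The constant $\rho_0$ is very small, and we need about $r^t$ images where PCP needs about $r$. We verify incoherence only for the model \eqref{eq:random}, and not for affine or projective warps. It may fail when a few frequencies carry most of the energy. We recover the transformations themselves only for translations, by exact linear algebra whose conditioning we do not analyze. The single-image problem of \cite{TILT} is not treated.
\end{remark}

\paragraph{Organization.} Section \ref{sec:dual} proves convexity and describes the dual certificates. Section \ref{sec:strategy} constructs them and reduces Theorem \ref{thm:det} to two lemmas, which are proved in Section \ref{sec:det}. Sections \ref{sec:random} and \ref{sec:shift} prove Theorems \ref{thm:random} and \ref{thm:shift}.

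\section{Convexity and Dual Certificates}\label{sec:dual}

By $\ell_p$ duality, $\tn\Delta=\max_{\psi\in\cB}\langle\psi,\Delta\rangle$, where
$$
\cB=\Big\{\psi'+\psi'':\ \|\psi'\|_4\le\frac{m^{1/2-t/4}}{24t^2},\ \ \|\psi''\|_2\le\frac{\sqrt m}{24t^2b^3}\Big\}.
$$

\begin{lemma}\label{lem:convex}
For every $\psi\in\cB$, the function $z\mapsto\langle\psi,\phi(z)\rangle+\Gamma(z)$ is convex on $\cK$. Consequently, \eqref{eq:prog} is jointly convex in $(Z,B)$.
\end{lemma}
\begin{proof}
Fix $z\in\cK$ and $h\in\R^m$, and let $w_i=(1+z(i)^2)^{3/2}$. The second derivative of $\Gamma$ in the direction $h$ is $\frac14\sum_ih(i)^2/w_i$. The definition of $\cK$ gives $w_i\le\sqrt8\,b^3$ and $\sum_iw_i^2\le8m$. By H\"older's inequality,
$$
\|h\|_{4/3}^2\le\Big(\sum_i h(i)^2/w_i\Big)\Big(\sum_iw_i^2\Big)^{1/2}.
$$
Averaging the two resulting lower bounds, we get
\begin{equation}
\Gamma''(z)[h,h]\ge\frac1{24}\Big(m^{-1/2}\|h\|_{4/3}^2+b^{-3}\|h\|_2^2\Big).
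\label{eq:curv}
\end{equation}
The $\ell_p$ norms are multiplicative on tensor products, so
$$
\|\phi''(z)[h,h]\|_p\le t^2m^{-s/2}\|z\|_p^{t-2}\|h\|_p^2 .
$$
On $\cK$ we have $\|z\|_p\le m^{1/p}$ for $1\le p\le6$. Taking $p=4/3$ and $p=2$ gives
$$
|\langle\psi'+\psi'',\phi''(z)[h,h]\rangle|\le t^2m^{t/4-1}\|\psi'\|_4\|h\|_{4/3}^2+t^2m^{-1/2}\|\psi''\|_2\|h\|_2^2 .
$$
This is at most the right side of \eqref{eq:curv}, which proves the first claim. For the second, $\tn{\phi(z_j)-B_j}+\Gamma(z_j)$ is the maximum over $\psi\in\cB$ of the convex functions $\langle\psi,\phi(z_j)\rangle+\Gamma(z_j)-\langle\psi,B_j\rangle$. Also $\|\cdot\|_{G,*}$ is a norm, by \eqref{eq:orbit} below.
\end{proof}

Let $\mathcal F\subset L^2(G)$ be spanned by the entries of $g^{\otimes t}$, so that $\dim\mathcal F\le m^{2t}$. To $B\in\R^{m^t\times n}$ we attach the linear map $\cO B:\mathcal F^n\to\R^{m^t}$ given by $(\cO B)f=\int g^{\otimes t}Bf(g)\,dg$. Then
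\begin{equation}
(\cO B)(\cO B')^*=\Av(BB'^*),\qquad \cO(KB)=K\,\cO B\quad\text{if $K$ commutes with $G$}.
\label{eq:orbit}
\end{equation}
So $\cO$ preserves inner products, and $\|B\|_{G,*}$ and $\|B\|_G$ are the nuclear and spectral norms of $\cO B$. In particular, $\langle\Psi,B\rangle\le\|\Psi\|_G\|B\|_{G,*}$. Define
$$
\Pi W=\Av(WE^*)E,\qquad \PTp W=(I-\PU)(W-\Pi W),\qquad \PT W=W-\PTp W .
$$

\begin{lemma}\label{lem:sub}
The operator $\PT$ is an orthogonal projection, and the following hold.
\begin{enumerate}
\item If $\|W\|_G\le\lambda$ and $\Psi=\lambda E+\PTp W$, then $\|\Psi\|_G\le\lambda$ and $\langle\Psi,A\rangle=\lambda\|A\|_{G,*}$.
\item $\|(\Pi W)_j\|_2\le\|W\|_G\|E_j\|_2$.
\item Under (A2), $\|\PT(ae_j^*)\|_F\le\|\PU a\|_2+\eta\|a\|_2$ for every $a\in\R^{m^t}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every matrix of the form $\Av(M)$ commutes with $G$, and so do $\PU$ and $(\Sigma^\dagger)^{1/2}$. By \eqref{eq:orbit}, $\cO E$ is the partial isometry in the polar decomposition of $\cO A$. Thus $P=(\cO E)^*(\cO E)$ projects onto the row space of $\cO A$. By \eqref{eq:orbit} again,
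$$
\cO(\Pi W)=(\cO W)P,\qquad \cO(\PTp W)=(I-\PU)(\cO W)(I-P).
$$
Hence $\Pi$ and $\PTp$ are orthogonal projections, and part 1 is the usual description of the subgradients of the nuclear norm at $\cO A$. Part 2 follows from $\|\Av(WE^*)\|\le\|\cO W\|\|\cO E\|$.

For part 3, write $\Pi(ae_j^*)=KA$, where $K$ commutes with $G$. Then
$$
\|KA\|_F^2=\langle a,KA_j\rangle\le\eta\|a\|_2\|KA\|_F .
$$
The claim follows because $\PT=\PU+(I-\PU)\Pi$.
\end{proof}

For $\Psi\in\R^{m^t\times n}$, let $\nabla\Psi\in\R^{m\times n}$ have columns $\phi'(x_j)^*\Psi_j$. We call $\Xi\in\R^{m\times n}$ \emph{certified} if there is a $W$ such that, with $\Psi=\lambda E+\PTp W$,
\begin{equation}
\|W\|_G\le\lambda,\qquad \Psi_j\in\cB\ \text{ for all }j,\qquad \|\nabla\Psi-\Xi\|_\infty\le1/4 .
\label{eq:cert}
\end{equation}
Let $\cR(Z,B)$ be the objective \eqref{eq:prog} without the term $\|D-Z\|_1$, shifted by a constant so that $\cR(X_0,A)=0$.

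\begin{lemma}\label{lem:cert}
If $\Xi$ is certified and $X_0+H\in\cK^n$, then for every $B$,
$$
\cR(X_0+H,B)\ge\langle\Xi,H\rangle-\tfrac12\|H\|_1 .
$$
\end{lemma}
\begin{proof}
Let $f_j(z)=\langle\Psi_j,\phi(z)\rangle+\Gamma(z)$. We have $\lambda\|B\|_{G,*}\ge\langle\Psi,B\rangle$ and $\tn{\phi(z_j)-B_j}\ge\langle\Psi_j,\phi(z_j)-B_j\rangle$. Both are equalities at $(X_0,A)$, by Lemma \ref{lem:sub}. Adding them and using Lemma \ref{lem:convex}, we get
$$
\cR(X_0+H,B)\ge\sum_j\big(f_j(x_j+H_j)-f_j(x_j)\big)\ge\langle\nabla\Psi,H\rangle+\sum_j\langle\Gamma'(x_j),H_j\rangle .
$$
Now use $\|\nabla\Psi-\Xi\|_\infty\le1/4$ and $\|\Gamma'(x_j)\|_\infty\le1/4$.
\end{proof}

\section{Proof Strategy}\label{sec:strategy}

We define $\rho_0$ by
\begin{equation}
200\,\beta^{2s}(4\rho_0)^{1/4}=\frac1{24t^2},
\label{eq:rho}
\end{equation}
and then take $c_0$ sufficiently small. Enlarging $\Omega$ only strengthens the conclusion of Theorem \ref{thm:det}, so we may assume that $\rho=\rho_0$.

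The signs of the errors are adversarial, so we do not certify them directly. We certify a random sign pattern, and transfer the result to all patterns by symmetrization and contraction. This device goes back to work on sampling subspaces of $L_1$ \cite{Tal}. We use two certificates.

\begin{enumerate}
\item {\it The zero matrix.} Take $W=0$, so that $\Psi=\lambda E$. By (A3), $\Xi=0$ is certified.
\item {\it A random sign matrix.} Let $\delta$ be the indicator matrix of $\Omega$, let $\delta'$ be an independent copy, and put $\sigma=\delta-\delta'$. With $y_j$ from (A4), set
$$
W_j=200\,c_j\,\sigma_j\otimes y_j,\qquad c_j=\big(\sqrt m/\|x_j\|_2\big)^s\in[1,\beta^s].
$$
As a polynomial in $z$, $\langle W_j,\phi(z)\rangle$ is the linear form $200\langle\sigma_j,z\rangle$ times a factor that is close to $1$ at $x_j$.
\end{enumerate}

\begin{lemma}\label{lem:W}
Under the assumptions of Theorem \ref{thm:det}, with high probability this $W$ and $\Psi=\lambda E+\PTp W$ satisfy
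\begin{enumerate}
\item $\|W\|_G\le\lambda$,
\item $\Psi_j\in\cB$ for all $j$,
\item $\|\nabla\Psi-200\sigma\|_\infty\le1/4$.
\end{enumerate}
\end{lemma}

Let $\cH$ be the set of matrices $H/\|H\|_1$ such that $H\ne0$, $X_0+H\in\cK^n$, and $\cR(X_0+H,B)\le2\|H\|_1$ for some $B$. This set does not depend on $\Omega$ or on $D$.

\begin{lemma}\label{lem:mass}
Under the same assumptions, with high probability $\|\PO H\|_1\le1/8$ for all $H\in\cH$.
\end{lemma}

These lemmas imply Theorem \ref{thm:det}. Work on the event of Lemma \ref{lem:mass}. Fix any $D$ and any feasible $(X_0+H,B)$, and let $\varepsilon=\|\POp(D-X_0)\|_1$. The triangle inequality gives
$$
\|D-X_0-H\|_1-\|D-X_0\|_1\ge\|H\|_1-2\|\PO H\|_1-2\varepsilon .
$$
If $\cR(X_0+H,B)\le2\|H\|_1$, the right side is at least $\frac34\|H\|_1-2\varepsilon$, while $\cR\ge-\frac12\|H\|_1$ by Lemma \ref{lem:cert} with $\Xi=0$. Otherwise $\cR>2\|H\|_1$, and the right side is at least $-\|H\|_1-2\varepsilon$. In both cases, the objective at $(X_0+H,B)$ exceeds the objective at $(X_0,A)$ by at least
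$$
\tfrac14\|H\|_1-2\varepsilon .
$$
This proves the theorem. It also shows that solving \eqref{eq:prog} to a given accuracy adds at most four times that accuracy to the error.

\section{Deterministic Images: Proof of Theorem \ref{thm:det}}\label{sec:det}

\subsection{Preliminaries}

We use the following standard results. In both, the $\epsilon_k$ are independent random signs.

\begin{fact}\label{fact:conc}
Suppose that all matrix dimensions are at most $(mn)^{3t}$. Each of the following holds with probability at least $1-(mn)^{-10}$.
\begin{itemize}
\item[(a)] (Hypercontractivity \cite[Ch.~9]{OD}.) If $w$ is a polynomial of degree $l\le t$ in the $\epsilon_k$, with values in a Euclidean space, then $\|w\|_2^2\le C\Lambda^l\,\E\|w\|_2^2$.
\item[(b)] (Rademacher series \cite{Tropp}.) For fixed matrices $M_k$,
$$\Big\|\sum_k\epsilon_kM_k\Big\|^2\le C\Lambda\max\Big\{\Big\|\sum_kM_kM_k^*\Big\|,\Big\|\sum_kM_k^*M_k\Big\|\Big\}.$$
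\item[(c)] (Matrix Chernoff \cite{Tropp}.) If $M$ is a sum of independent positive semidefinite matrices of norm at most $\nu$, then $\|M\|\le C(\|\E M\|+\nu\Lambda)$. If also $\E M=nI$ and $n\ge C\nu\Lambda$, then $M\succeq\frac n2I$.
\end{itemize}
\end{fact}

\begin{fact}[Contraction {\cite[Thm.~4.12]{LT}}]\label{fact:contr}
If $F:\R_+\to\R_+$ is convex and nondecreasing, and $h$ ranges over a bounded set, then
$$
\E F\Big(\tfrac12\sup_h\Big|\sum_k\epsilon_k|h_k|\Big|\Big)\le\E F\Big(\sup_h\Big|\sum_k\epsilon_kh_k\Big|\Big).
$$
\end{fact}

\subsection{Proof of Lemma \ref{lem:W}}

Since $u_j^{\otimes t}\in\cU$, condition (A1) gives
\begin{equation}
|u_j(i)|=|\langle u_j^{\otimes t},\be_i\otimes u_j^{\otimes s}\rangle|\le\eta .
\label{eq:entry}
\end{equation}
In particular, $m\ge\eta^{-2}\ge\Lambda/c_0^2$. By the Chernoff bound, with high probability every column of $\sigma$ has at most $4\rho_0m$ nonzero entries. We condition on such a support. The nonzero entries of $\sigma$ are then independent signs. Note also that $\|y_j\|_2\le2$.

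\subsubsection{Bounding $\|W\|_G$}

We have $\cO W=200\sum_{i,j}c_j\sigma_{ij}M_{ij}$, where $M_{ij}=\cO\big((\be_i\otimes y_j)e_j^*\big)$. By \eqref{eq:orbit},
$$
\sum_{i,j}M_{ij}M_{ij}^*=I\otimes\Av\Big(\sum_jy_jy_j^*\Big),
$$
which has norm $\|[y_1,\dots,y_n]\|_G^2$. For the other variance term, take $f=(f_1,\dots,f_n)\in\mathcal F^n$, and let $a$ run over the coordinates of tensors of order $s$. By \eqref{eq:omega},
$$
\sum_{i,j}\|M_{ij}f\|_2^2=\sum_{j,a}\Big\|\int f_j(g)\,(g^{\otimes s}y_j)_a\,g\,dg\Big\|_F^2\le\omega\sum_j\|y_j\|_2^2\int f_j^2dg\le4\omega\|f\|^2 .
$$
Fact \ref{fact:conc}(b) and (A4) now give $\|W\|_G\le C\sqrt\Lambda\,\eta\lambda\le\lambda$.

\subsubsection{Bounding the columns of $\Psi$}

Write $\Psi_j=\psi'+\psi''$, where $\psi'=200c_j\,\sigma_j\otimes u_j^{\otimes s}$ and
$$
\psi''=\lambda E_j+200c_j\,\sigma_j\otimes(y_j-u_j^{\otimes s})-\PU W_j-(I-\PU)(\Pi W)_j .
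$$
By \eqref{eq:flat}, $\|u_j\|_4\le\beta m^{-1/4}$. Hence, by \eqref{eq:rho},
$$
\|\psi'\|_4\le200\beta^{2s}(4\rho_0m)^{1/4}m^{-s/4}=\frac{m^{1/2-t/4}}{24t^2}.
$$
The first two terms of $\psi''$ have Euclidean norm at most $C\eta\sqrt m$, by (A3) and (A4). The third is a signed sum of at most $m$ vectors $200c_j\PU(\be_i\otimes y_j)$, each of norm at most $C\eta$ by (A1) and (A4). By Fact \ref{fact:conc}(a), its norm is at most $C\eta\sqrt{m\Lambda}$. By Lemma \ref{lem:sub}, the fourth has norm at most $\|W\|_G\|E_j\|_2\le\eta\sqrt m$. Therefore $\|\psi''\|_2\le Cc_0b^{-3}\sqrt m$, and $\Psi_j\in\cB$ when $c_0$ is small.

\subsubsection{Bounding $\|\nabla\Psi-200\sigma\|_\infty$}

Let
$$
a_{ij}=\phi'(x_j)\be_i=c_j^{-1}\sum_{k=0}^su_j^{\otimes k}\otimes\be_i\otimes u_j^{\otimes(s-k)} .
$$
Then $\|a_{ij}\|_2\le t$. Since $\cU$ consists of symmetric tensors, (A1) gives $\|\PU a_{ij}\|_2\le t\eta$. We have
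$$
(\nabla\Psi)_{ij}=\lambda\langle E_j,a_{ij}\rangle+\langle W_j,a_{ij}\rangle-\langle W,\PT(a_{ij}e_j^*)\rangle .
$$
The first term is at most $\eta$ in absolute value, by (A3). The second equals
$$
200\,\sigma_{ij}\langle y_j,u_j^{\otimes s}\rangle+200\,\langle\sigma_j,u_j\rangle\sum_{k=1}^s\big\langle y_j,u_j^{\otimes(k-1)}\otimes\be_i\otimes u_j^{\otimes(s-k)}\big\rangle .
$$
Here $|\langle y_j,u_j^{\otimes s}\rangle-1|\le\eta$. Each term of the last sum is at most $2\eta$ in absolute value, by \eqref{eq:entry} and (A4). Also $|\langle\sigma_j,u_j\rangle|\le C\sqrt\Lambda$ by Fact \ref{fact:conc}(a). So the second term is within $C\eta\sqrt\Lambda$ of $200\sigma_{ij}$.

For the third term, $W$ is a signed sum of mutually orthogonal matrices $200c_{j'}(\be_{i'}\otimes y_{j'})e_{j'}^*$, each of Frobenius norm at most $C$. By Bessel's inequality and Lemma \ref{lem:sub}, the variance of the third term is at most $C\|\PT(a_{ij}e_j^*)\|_F^2\le C\eta^2$. By Fact \ref{fact:conc}(a), its absolute value is at most $C\eta\sqrt\Lambda$.

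A union bound over $(i,j)$ gives $\|\nabla\Psi-200\sigma\|_\infty\le Cc_0\le1/4$. \qed

\subsection{Proof of Lemma \ref{lem:mass}}

We may assume that $\cH$ is not empty. The matrices $\sigma$ and $-\sigma$ have the same law. So by Lemma \ref{lem:W}, both $200\sigma$ and $-200\sigma$ are certified with high probability. On that event, Lemma \ref{lem:cert} gives $200|\langle\sigma,H\rangle|\le5/2$ for all $H\in\cH$, that is, $|\langle\sigma,H\rangle|\le1/80$. Outside that event we still have $|\langle\sigma,H\rangle|\le1$.

Let $F(x)=\max\{x-\frac1{80},0\}$ and $\zeta=\sup_{H\in\cH}\big|\sum_{i,j}(\delta_{ij}-\rho_0)|H_{ij}|\big|$. Apply Jensen's inequality in $\delta'$, and then Fact \ref{fact:contr} conditionally on the support of $\sigma$:
$$
\E F(\zeta/2)\le\E F\Big(\tfrac12\sup_{\cH}\Big|\sum_{i,j}\sigma_{ij}|H_{ij}|\Big|\Big)\le\E F\Big(\sup_{\cH}|\langle\sigma,H\rangle|\Big)\le C(mn)^{-3}.
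$$
Since $F(1/32)>0$, Markov's inequality gives $\zeta\le1/16$ with high probability. Then $\|\PO H\|_1\le\rho_0+\zeta\le1/8$ for all $H\in\cH$. \qed

\section{Random Subspace: Proof of Theorem \ref{thm:random}}\label{sec:random}

We may assume that $mn$ is large. Put $\eta=c_0\Lambda^{-7/2}$. We write $a\lesssim a'$ for $a\le\Lambda^Ca'$, where $C$ does not depend on $C_1$. The constant $C_2$ is fixed when we verify (A4), and $C_1$ is chosen last. All bounds below hold with high probability, simultaneously for all $i$ and $j$. We write $\Av_0$ for the average over $G_0$.

\subsection{Preliminaries}

Each $x_j$ is uniform on the sphere of radius $\sqrt m/2$, so $\E\|x_j\|_6^6\le15m/64$. The norms $\|\cdot\|_6$ and $\|\cdot\|_\infty$ are $1$-Lipschitz, and $m\ge\Lambda^{C_1}$. Concentration on the sphere \cite{Ledoux} therefore gives \eqref{eq:flat} with $\beta=2$ and $b=\Lambda$. It also gives $\|v_j\|_\infty^2\le C\Lambda/r$.

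\begin{lemma}\label{lem:theta}
With high probability, $\big\|\Av_0\big((UU^*)^{\otimes s}\big)\big\|\lesssim\Theta$.
\end{lemma}
\begin{proof}
The matrix in question is $JJ^*$, where $Jf=\int(gU)^{\otimes s}f(g)\,dg$. The operator $J^*J$ has kernel $(U^*g^*g'U)^{\otimes s}$. By the Schur test, its norm is at most $\int\|U^*gU\|^sdg$.

Fix $g$ and unit vectors $a,a'\in\R^r$. The function $U\mapsto\langle Ua,gUa'\rangle$ is $2$-Lipschitz and has mean $\langle a,a'\rangle\,\tr\, g/m$. By concentration on the Stiefel manifold \cite{Ledoux}, it deviates from its mean by more than $x$ with probability at most $Ce^{-mx^2/C}$. A union bound over $1/4$-nets for $a$ and $a'$ gives
$$
\big(\E\|U^*gU\|^k\big)^{1/k}\le|\tr\, g|/m+C\sqrt{(r+k)/m}\qquad(k\ge1).
$$
Take $k=s\Lambda$. By Minkowski's inequality, the $L^\Lambda$ norm of $\int\|U^*gU\|^sdg$ is $\lesssim\Theta$. Markov's inequality finishes the proof.
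\end{proof}

The quantity $\Theta$ enters the proof only through this lemma.

\subsection{Verifying (A2) and Bounding $\|E_j\|_2$}

Suppose that a group acts transitively on a probability space and preserves its measure. Consider an invariant space of functions of dimension $\nu$. For an orthonormal basis $f_1,\dots,f_\nu$, the sum $\sum_kf_k^2$ is invariant and hence equals $\nu$. If $\theta_1,\dots,\theta_n$ are independent samples and $n\ge C\nu\Lambda$, Fact \ref{fact:conc}(c) shows that every $f$ in the space obeys
\begin{equation}
f(\theta_j)^2\le\frac{2\nu}n\sum_{j'}f(\theta_{j'})^2 .
\label{eq:lev}
\end{equation}

\emph{Known group.} Apply \eqref{eq:lev} to the forms of degree $t$ on the sphere of $\R^r$, for which $\nu\le r^t$. This gives
$$
\phi(\ell_j)\phi(\ell_j)^*\preceq\frac{2r^t}n\sum_{j'}\phi(\ell_{j'})\phi(\ell_{j'})^* .
$$
Averaging over $G$ removes the $g_j$, so $\Av(A_jA_j^*)\preceq(2r^t/n)\,\Sigma$. If $K$ commutes with $G$, then $\|KA_j\|_2^2=\tr\big[K^*K\,\Av(A_jA_j^*)\big]\le(2r^t/n)\|KA\|_F^2$. Moreover, $\Av(A_jA_j^*)$ has rank at most $N$. Therefore
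\begin{equation}
\|E_j\|_2^2=\tr\big[\Sigma^\dagger\Av(A_jA_j^*)\big]\le2Nr^t/n .
\label{eq:Ej}
\end{equation}

\emph{Unknown group.} Apply \eqref{eq:lev} to the span of the products of an entry of $g^{\otimes t}$ and a form of degree $t$ in $v$. This space is invariant under $G_0\times O(r)$, and $\nu\le Nr^t$. We get $A_jA_j^*\preceq(2Nr^t/n)AA^*$. This again gives \eqref{eq:Ej}, and $\|KA_j\|_2^2\le(2Nr^t/n)\|KA\|_F^2$ for every $K$.

Since $\sum_k\|P_k\be_i\|_2^2=1$, we have $\gamma\ge1/m$. So in the second case $\omega N\gamma\ge N$. In both cases \eqref{eq:cond} supplies the required sample size and implies (A2).

\subsection{Verifying (A4)}

If $s\|v_j\|_\infty\le\eta/2$, let $\tilde v_j$ be $v_j^{\otimes s}$ with every entry that has a repeated index set to zero. Otherwise let $\tilde v_j=v_j^{\otimes s}$. Put $y_j=(g_jU)^{\otimes s}\tilde v_j$. The deleted entries have squared norm at most $\binom s2\|v_j\|_4^4\le s^2\|v_j\|_\infty^2$. Hence
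\begin{equation}
\|y_j-u_j^{\otimes s}\|_2\le\eta/2,\qquad\|y_j\|_2\le1 .
\label{eq:yj}
\end{equation}

Condition on $U$ and on the magnitudes of the coordinates of the $v_j$. The signs of these coordinates are independent and uniform. If entries were deleted, orthogonality of distinct multilinear monomials gives $\E\tilde v_j\tilde v_j^*\preceq s!\,\|v_j\|_\infty^{2s}I$. If not, then $\tilde v_j\tilde v_j^*\preceq I\preceq(2s/\eta)^{2s}\|v_j\|_\infty^{2s}I$. Either way $\|\E\tilde v_j\tilde v_j^*\|\lesssim r^{-s}$, and Lemma \ref{lem:theta} gives
\begin{equation}
\big\|\E\,\Av_0(y_jy_j^*)\big\|\lesssim r^{-s}\Theta .
\label{eq:cov}
\end{equation}

In both cases the matrices $\Av(y_jy_j^*)$ are independent, have norm at most $1$, and have mean $\E\,\Av_0(y_jy_j^*)$. For the unknown group, the average over $G_0$ comes from the randomness of $g_j$. Fact \ref{fact:conc}(c) yields
$$
\|[y_1,\dots,y_n]\|_G^2\lesssim nr^{-s}\Theta+1 .
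$$
Since $\omega\ge1$, (A4) holds for a large enough $C_2$.

\subsection{Verifying (A1) and (A3)}

Let $\cU_0\supseteq\cU$ be the span of all $(gUv)^{\otimes t}$ with $g\in G_0$ and $v\in\R^r$. It depends only on $U$, is invariant under $G_0$, and has dimension at most $Nr^t$. Define $M_j\succeq0$ by $w^*M_jw=\|P_{\cU_0}(w\otimes y_j)\|_2^2$. By invariance,
$$
\tr\, M_j=\tr\big[P_{\cU_0}(I\otimes y_jy_j^*)\big]=\tr\big[P_{\cU_0}\big(I\otimes\Av_0(y_jy_j^*)\big)\big].
$$
By \eqref{eq:cov}, its mean over the signs of $v_j$ is $\lesssim Nr^t\cdot r^{-s}\Theta$. It is also the squared norm of a vector-valued polynomial of degree at most $s$ in those signs. Fact \ref{fact:conc}(a) gives
\begin{equation}
\tr\, M_j\lesssim rN\Theta .
\label{eq:trace}
\end{equation}

We now turn these Euclidean bounds into entrywise ones. Let $Q=\sum_k\epsilon_kP_k$ with new independent signs. This symmetric orthogonal matrix commutes with $G_0$, and $QU$ has the same law as $U$. So we may replace $U$ by $QU$ and condition on everything except $Q$. The replacement multiplies $A$, $E$ and $\cU_0$ by $Q^{\otimes t}$, and $y_j$ by $Q^{\otimes s}$. It preserves (A2), (A4), \eqref{eq:Ej} and \eqref{eq:yj}. It turns $M_j$ into $QM_jQ$, and $w_j=\phi'(x_j)^*E_j$ into $Qw_j$.

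For fixed $i$, the vectors $P_k\be_i$ are orthogonal and have squared norms at most $\gamma$. Hence
$$
\E\|M_j^{1/2}Q\be_i\|_2^2=\sum_k\|M_j^{1/2}P_k\be_i\|_2^2\le\gamma\,\tr\, M_j,\qquad
\E\langle\be_i,Qw_j\rangle^2\le\gamma\|w_j\|_2^2\le\gamma t^2\|E_j\|_2^2 .
$$
By Fact \ref{fact:conc}(a) and \eqref{eq:trace}, after the replacement we have $\|\PU(\be_i\otimes y_j)\|_2^2\lesssim rN\Theta\gamma$. Together with \eqref{eq:cond} and \eqref{eq:yj}, this gives (A1). Similarly, by \eqref{eq:Ej} and $\gamma\ge1/m$,
$$
\lambda^2\|Qw_j\|_\infty^2+\frac{\lambda^2\|E_j\|_2^2}m\lesssim\gamma\,(\omega+nr^{-s}\Theta)\frac{Nr^t}n=\frac{\omega N\gamma r^t}n+rN\Theta\gamma\le2\Lambda^{-C_1}.
$$
This gives (A3) when $C_1$ is large. \qed

\section{Arbitrary Translations: Proof of Theorem \ref{thm:shift}}\label{sec:shift}

\subsection{Recovering the Images}

The matrix $g_\tau$ is diagonal in the Fourier basis, with distinct characters on the diagonal. So Bessel's inequality gives $\omega=1$ for the translation group, and $\int(\tr\,g_\tau)^2d\tau=m$. The entries of $g_\tau^{\otimes t}$ involve at most $(tq)^d$ frequencies, so $N\le t^dm$. Using the real invariant subspaces spanned by the frequencies $\pm\xi$, we get $\gamma\le2/m$. Thus $N\gamma\le2t^d$.

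For $t\ge3$ we have $\Theta\le1/m+(r/m)^{s/2}$, because $|\tr\,g_\tau|\le m$. Hence \eqref{eq:cond} follows from the assumed bounds on $r$ and $n$.

For $t=2$ we sharpen Lemma \ref{lem:theta}. Let $\hat U(\xi)\in\mathbb C^r$ be the row at frequency $\xi$ of the Fourier transform of $U$. The eigenvalues of $\Av_0(UU^*)$ are the numbers $\|\hat U(\xi)\|_2^2$. By concentration on the sphere, they are all $\lesssim r/m$ with high probability. So the proof of Theorem \ref{thm:random} applies with $\Theta=r/m$, and $r\le\sqrt m\,\Lambda^{-C}$ suffices.

For $G=\{I\}$ the only change is that $\omega=m$. In all cases Theorem \ref{thm:det} gives $\hat Z=X_0$.

\subsection{Recovering the Shifts}

Let $k$ be either $0$ or a standard basis vector of $\mathbb Z^d$. Our assumption on $r$ implies that $r^{t/s}\le m\Lambda^{-C}$.

\begin{lemma}\label{lem:span}
Almost surely, the products $\prod_{i=1}^t(\hat U(\xi_i)\cdot v)$ with $\xi_1+\dots+\xi_t=k$ span all complex forms of degree $t$ in $v$.
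\end{lemma}
\begin{proof}
Spanning means that some minor, which is a polynomial in the entries of $U$, does not vanish. It depends only on the column space of $U$, which is that of a Gaussian matrix. So it suffices to exhibit one complex matrix $U$ with the property. For complex $U$, the rows $\hat U(\xi)$ can be prescribed freely.

Let $h=\lceil r^{1/(ds)}\rceil$ and $\kappa=2th+1$. Label the $r$ coordinates of $v$ by distinct lists $a$ of $s$ digits, each digit lying in $\{0,\dots,h-1\}^d$. Given $i\in[t]$, a label $a$ and an extra digit $f\in\{-th,\dots,0\}^d$, insert $f$ into $a$ at position $i$ to get a list $(z_1,\dots,z_t)$. Define
$$
\xi(i,a,f)=o_i+\sum_{l=1}^t\kappa^{l-1}z_l,\qquad o_i=2i\kappa^t(1,\dots,1)\ \ (i<t),\qquad o_t=k-\sum_{i<t}o_i .
$$
Balanced expansions in base $\kappa$ are unique, and the offsets $o_i$ are more than $\kappa^t$ apart. So these frequencies are distinct. Their entries have absolute value at most $(t^2+1)\kappa^t\le Cr^{t/(ds)}<q/2$. Let $\hat U(\xi(i,a,f))$ be the coordinate vector with label $a$.

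Now take any labels $a^1,\dots,a^t$. For each $i$, choose the extra digit $f_i$ to cancel the sum of the digits in position $i$ of the other $t-1$ lists. Then $\sum_i\xi(i,a^i,f_i)=k$, and the corresponding product is the monomial $v_{a^1}\cdots v_{a^t}$.
\end{proof}

Let $\cV_k\subseteq\mathbb C^n$ be the span of the vectors $\big(\prod_i\hat x_j(\xi_i)\big)_{j\in[n]}$ with $\xi_1+\dots+\xi_t=k$. This space can be computed from $\hat Z=X_0$. By Lemma \ref{lem:span},
$$
\cV_0=\{(F(v_j))_j:F\text{ a form of degree }t\},\qquad\cV_k=\diag\big(e^{\mathrm i\langle k,\tau_j\rangle}\big)\,\cV_0 .
$$
For each standard basis vector $k$, we solve the following linear system in $w\in\mathbb C^n$:
\begin{equation}
\diag(w)\,\cV_0\subseteq\cV_k,\qquad w_1=1 .
\label{eq:lin}
\end{equation}
If $w$ is a solution, then $w'_j=w_je^{-\mathrm i\langle k,\tau_j\rangle}$ satisfies $\diag(w')\cV_0\subseteq\cV_0$.

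Let $\nu=\binom{r+t-1}t$, which is less than $n$. Almost surely, any $\nu$ of the tensors $v_j^{\otimes t}$ are linearly independent. So any $\nu+1$ of them satisfy a linear relation that is unique up to scale and has no zero coefficient. Since $\diag(w')$ preserves $\cV_0$, multiplying these coefficients by the $w'_j$ gives another relation. Hence $w'$ is constant on every set of $\nu+1$ indices, and therefore constant.

The unique solution of \eqref{eq:lin} is thus $w_j=e^{\mathrm i\langle k,\tau_j-\tau_1\rangle}$. The $d$ systems determine all $\tau_j-\tau_1$, and then $g_{\tau_j-\tau_1}^{-1}x_j=g_{\tau_1}\ell_j$. \qed

\begin{thebibliography}{99}

\bibitem{CLMW} E.~Cand\`es, X.~Li, Y.~Ma, and J.~Wright, ``Robust principal component analysis?'' \emph{Journal of the ACM}, vol.~58, no.~3, 2011.

\bibitem{CSPW} V.~Chandrasekaran, S.~Sanghavi, P.~Parrilo, and A.~Willsky, ``Rank-sparsity incoherence for matrix decomposition,'' \emph{SIAM Journal on Optimization}, vol.~21, no.~2, 2011.

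\bibitem{RASL} Y.~Peng, A.~Ganesh, J.~Wright, W.~Xu, and Y.~Ma, ``RASL: Robust alignment by sparse and low-rank decomposition for linearly correlated images,'' \emph{IEEE Trans. Pattern Analysis and Machine Intelligence}, vol.~34, no.~11, 2012.

\bibitem{TILT} Z.~Zhang, A.~Ganesh, X.~Liang, and Y.~Ma, ``TILT: Transform invariant low-rank textures,'' \emph{International Journal of Computer Vision}, vol.~99, 2012.

\bibitem{GMWM} A.~Ganesh, K.~Min, J.~Wright, and Y.~Ma, ``Principal component pursuit with reduced linear measurements,'' arXiv:1202.6445, 2012.

\bibitem{WGMM} J.~Wright, A.~Ganesh, K.~Min, and Y.~Ma, ``Compressive principal component pursuit,'' arXiv:1202.4596, 2012.

\bibitem{LS} B.~Landa and Y.~Shkolnisky, ``Multi-reference factor analysis: low-rank covariance estimation under unknown translations,'' arXiv:1906.00211, 2019.

\bibitem{GPCA} R.~Vidal, Y.~Ma, and S.~Sastry, ``Generalized principal component analysis (GPCA),'' \emph{IEEE Trans. Pattern Analysis and Machine Intelligence}, vol.~27, no.~12, 2005.

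\bibitem{OWNB} G.~Ongie, R.~Willett, R.~Nowak, and L.~Balzano, ``Algebraic variety models for high-rank matrix completion,'' arXiv:1703.09631, 2017.

\bibitem{OPBWN} G.~Ongie, D.~Pimentel-Alarc\'on, L.~Balzano, R.~Willett, and R.~Nowak, ``Tensor methods for nonlinear matrix completion,'' arXiv:1804.10266, 2018.

\bibitem{FC} J.~Fan and T.~Chow, ``Exactly robust kernel principal component analysis,'' arXiv:1802.10558, 2018.

\bibitem{MF} C.~Maranas and C.~Floudas, ``Global minimum potential energy conformations of small molecules,'' \emph{Journal of Global Optimization}, vol.~4, 1994.

\bibitem{FT} M.~Friedlander and P.~Tseng, ``Exact regularization of convex programs,'' \emph{SIAM Journal on Optimization}, vol.~18, no.~4, 2007.

\bibitem{ZCCZ} H.~Zhang, J.-F.~Cai, L.~Cheng, and J.~Zhu, ``Strongly convex programming for exact matrix completion and robust principal component analysis,'' arXiv:1112.3946, 2011.

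\bibitem{Tal} M.~Talagrand, ``Embedding subspaces of $L_1$ into $\ell_1^N$,'' \emph{Proc. American Mathematical Society}, vol.~108, no.~2, 1990.

\bibitem{OD} R.~O'Donnell, \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.

\bibitem{Tropp} J.~Tropp, ``User-friendly tail bounds for sums of random matrices,'' \emph{Foundations of Computational Mathematics}, vol.~12, 2012.

\bibitem{LT} M.~Ledoux and M.~Talagrand, \emph{Probability in Banach Spaces}. Springer, 1991.

\bibitem{Ledoux} M.~Ledoux, \emph{The Concentration of Measure Phenomenon}. American Mathematical Society, 2001.

\end{thebibliography}

\end{document}
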